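\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Str}{{\rm Str}\,}
\newcommand{\STr}{{\rm STr}\,}
\newcommand{\Sdet}{{\rm Sdet}\,}
\newcommand{\cO}{{\cal O}}
\begin{document}
\title{Chiral Random Matrix Theory to All Orders in Chiral Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\begin{abstract}
Chiral Random Matrix Theory reproduces the microscopic Dirac spectrum of
chiral Perturbation Theory in the first two orders of the
$\epsilon$-expansion. We extend this equivalence to every order. For any
number $N_f\geq 2$ of massive flavors and any topological charge, all spectral
correlation functions and individual eigenvalue distributions are those of the
chiral unitary ensemble after a random change of the spectral variable. At
each finite order, and for large enough volume, this change of variable can be
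drawn from a positive probability distribution. At order $1/(F^4V)$ it is a
fluctuation of the chiral condensate, whose variance measures the low-energy
constant $L_6$. We give the resulting distributions in closed form, and we
compute the first correction that is not a fluctuation of scale.
\end{abstract}

\section{Introduction}

A correction to an effective action often changes less than its appearance
suggests. Consider the simplest caricature of a Goldstone mode in a finite
volume, a single angle in an external field $\mu$,
\beq
Z(\mu) ~=~ \int_0^{2\pi}\frac{d\theta}{2\pi}~e^{\mu\cos\theta} ~.
\eeq
If we add a small term $c\mu^2\sin^2\theta$ to the exponent, a partial
integration turns it into $c\mu\cos\theta$. To first order we have only
changed the unit in which $\mu$ is measured. A term $c\mu^2\cos^2\theta$ adds
$c\mu^2Z''(\mu)$, which is what we would get if that unit fluctuated with
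variance $2c$. In both cases the old function $Z(\mu)$ is all we need. We shall
show that these two mechanisms, suitably generalized, account for {\em every}
correction to the microscopic spectrum of the QCD Dirac operator in chiral
perturbation theory.

The present situation is as follows. At leading order of the
$\epsilon$-expansion \cite{GL}, the spectrum derived from the chiral Lagrangian
is that of chiral Random Matrix Theory \cite{SV}. This is the central result of
Damgaard's lectures \cite{Damgaard}. It was shown for the spectral density in
ref.~\cite{DOTV}, and for all correlation functions by Basile and Akemann
\cite{BA}. It survives at order $\epsilon^2$ with a shifted condensate
\cite{LW}. At order $\epsilon^4$, Lehner, Hashimoto and Wettig \cite{LHW},
extending work of Hansen \cite{Hansen}, found terms in the zero-mode action that
the standard ensemble does not contain. Such terms were held responsible for a
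poor fit to the distribution of the smallest eigenvalue in a two-flavor
simulation, and the computation of that distribution at order $\epsilon^4$ was
left as an open problem \cite{LBHW}. We know of no later solution.

Two partial results point the way. Damgaard and Fukaya \cite{DF} computed the
spectral density to one loop in a scheme that interpolates between the
$\epsilon$-regime and the $p$-regime, and there the masses are rescaled by fixed,
mass-dependent factors. In the theory of disordered systems, the method of
Kravtsov and Mirlin \cite{KM} has given the first correction to the density and
the two-level function of a quenched chiral sigma model with no zero modes
\cite{TI,Takahashi}.

Here we treat all orders and all correlation functions at once. The result is
the Master Formula (\ref{master}), and its realization by the matrix ensemble
(\ref{ensemble}). The problem of ref.~\cite{LBHW} at zero chemical potential is
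solved by eqs.~(\ref{nnlo}) and (\ref{gap}), and the following order is given
by eq.~(\ref{n3lo}). Our premise is the one used at leading order, that
partially quenched chiral perturbation theory describes the low end of the
Dirac spectrum. All statements hold order by order, and we make no claim about
convergence of the series.

\section{The $\epsilon$-regime beyond leading order}

We take $N_f\geq2$ flavors on a four-torus of fixed shape and volume $V=L^4$, in
a sector of topological charge $\nu$. With $\Sigma$ the chiral condensate and $F$
the pion decay constant, the expansion parameter and the rescaled masses and
eigenvalues are
\beq
\epsilon ~=~ \frac{1}{FL}~,~~~~~ \mu_f ~=~ m_f\Sigma V~,~~~~~
\zeta ~=~ \lambda\Sigma V ~.
\eeq
We keep $\mu_f$, $\zeta$ and $\nu$ fixed as $\epsilon\to0$. The symbol
$\cO(\epsilon^n)$ allows for powers of $\ln\epsilon$.

\subsection{The partially quenched chiral Lagrangian}

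To generate a $k$-point function one adds $k$ fermionic and $k$ bosonic valence
quarks, so that the rescaled mass matrix is
\beq
M ~=~ {\rm diag}(\mu_1,\ldots,\mu_{N_f},x_1,\ldots,x_k\,|\,y_1,\ldots,y_k)~,
~~~~~{\rm Re}\,y_i>0 ~.
\eeq
Fermions count with a plus sign in the supertrace, so $\Str 1=N_f$. We use the
standard Lagrangian without the singlet field \cite{BG,LW}. It contains all
chirally invariant products of supertraces, with low-energy constants that do
not depend on $k$. Their values will not matter.

The chiral field is written as $U\exp[i\sqrt2\,\xi/F]$, where $U$ is constant and
$\xi$ has no zero-momentum mode and no supertrace. By chiral invariance, $U$ and
$M$ enter the vertices only through
\beq
A ~=~ MU ~,~~~~~~ B ~=~ U^{-1}M ~.
\eeq
An ordered product of $A$'s and $B$'s will be called a word. An {\em invariant}
is a polynomial in supertraces of words, and its degree is the number of factors
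of $M$. With $S=(A+B)/2$ and $P=(A-B)/2$, the invariants we need most are
\beq
e_j = \Str(AB)^j = \Str M^{2j}~,~~~~
s_j = \Str[(AB)^jS] = \frac12\Str[M^{2j+1}(U+U^{-1})]~,~~~~
q = \Str P ~,
\label{inv}
\eeq
where $j\geq1$ for $e_j$ and $j\geq0$ for $s_j$.

The flavor algebra of the $\xi$-propagator depends on $N_f$ but not on $k$
\cite{LW}. Integrating out $\xi$ therefore gives, up to a constant factor,
\beq
Z_\nu(M) ~=~ \int dU~(\Sdet U)^\nu~e^{s_0+\Gamma}~,~~~~~~
\Gamma ~=~ \sum_{l\geq1}\Gamma_l ~,
\label{Zfull}
\eeq
where $\Gamma_l$ is an invariant of degree $l$ with $k$-independent
coefficients. Parity makes it symmetric under $A\leftrightarrow B$. We use the
integration domain of ref.~\cite{BA}. The fermionic block of $U$ is unitary, the
bosonic block $U_b$ is positive Hermitian, and $dU$ is the flat Berezin measure
times $(\Sdet U)^{-N_f}$.

A superscript $0$ will denote the theory with $\Gamma=0$. The theorem of Basile
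and Akemann \cite{BA} states that, with $dU$ suitably normalized,
\beq
Z^0_\nu(M) ~=~ Z^0_\nu(\mu)\left\langle\prod_{i=1}^k
\left(\frac{x_i}{y_i}\right)^{|\nu|}\prod_n
\frac{x_i^2+\zeta_n^2}{y_i^2+\zeta_n^2}\right\rangle^0 ~.
\label{LO}
\eeq
The average is over the positive eigenvalues of the chiral unitary ensemble with
masses $\mu_f$, in the microscopic limit. Its correlation functions $\rho_k^0$
are known in closed form, and so are the joint distributions $\omega_k^0$ of its
$k$ smallest eigenvalues \cite{DN,NDW}.

\subsection{Counting powers of $\epsilon$}

Let us measure lengths in units of $L$, and $\xi$ in units of $1/L$. The
propagator is then of order one. A vertex with $d$ derivatives, $l$ masses and
$n$ fields has the order
\beq
\epsilon^{d+4l+n-4} ~=~ \epsilon^{2l}\,\epsilon^{d+2l+n-4} ~.
\label{count}
\eeq
Every vertex has $d+2l\geq2$. Those with $n=1$ integrate to zero, and those with
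$n=0$ must have $d=0$. Apart from $s_0$ itself, the last exponent in
(\ref{count}) is thus never negative. It vanishes only for the kinetic term, for
the mass vertex $\Str(S\xi^2)/(F^2V)$, and for the field-independent terms with
$l=2$. The Jacobian of the separation of the zero mode is $1+\cO(\epsilon^2)$ and
contains no mass. Odd powers of $\epsilon$ do not occur, since each diagram has
an even number of fields and of derivatives, and renormalization adds only
logarithms.

It follows that
\beq
\Gamma_l ~=~ \cO(\epsilon^{2l}) ~,
\label{order}
\eeq
and that, up to $\cO(\epsilon^{2l+2})$, $\Gamma_l$ is the term of degree $l$ in
\beq
\Gamma^{\rm lead} = -\frac12\sum_{p\neq0}\STr\ln(1+\kappa_p\Pi{\cal K})
+4\epsilon^4\left[4L_6s_0^2+4L_7q^2+L_8\Str(A^2+B^2)+H_2e_1\right] .
\label{lead}
\eeq
Here $\kappa_p=1/(F^2Vp^2)$, ${\cal K}\xi=S\xi+\xi S$ and
$\Pi\xi=\xi-N_f^{-1}\Str\xi$. The supertrace STr is taken over the space of
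matrices $\xi$, where the map $\xi\to X_1\xi X_2$ has supertrace
$\Str X_1\,\Str X_2$. Since $1-\Pi$ has rank one, the loop is evaluated by
\begin{align}
\STr\ln(1+\kappa\Pi{\cal K}) &= \STr\ln(1+\kappa{\cal K})
+\ln\left[N_f^{-1}\Str(1+2\kappa S)^{-1}\right] , \nonumber\\
\STr{\cal K}^l &= \sum_{m=0}^l\binom{l}{m}\Str S^m\,\Str S^{l-m} ~.
\label{loop}
\end{align}

The momentum sums are $g_l=\sum_{p\neq0}\kappa_p^l$. They converge for $l\geq3$.
The first two are given by the shape coefficients of ref.~\cite{HL},
\beq
g_1 ~=~ -\beta_1\epsilon^2~,~~~~~~
g_2 ~=~ \left[\beta_2+\frac{\ln(\Lambda L)}{8\pi^2}\right]\epsilon^4 ~,
\eeq
where from now on $g_2$ and the constants $L_i$, $H_2$ are renormalized at the
scale $\Lambda$. Let us expand (\ref{lead}), using $\Str S^2=e_1+\Str P^2$ and
$\Str(A^2+B^2)=2e_1+4\,\Str P^2$. We find
\begin{align}
\Gamma_1 &= (\Sigma_{\rm eff}/\Sigma-1)\,s_0~,~~~~~~~~
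\Gamma_2 = \frac12\sigma^2s_0^2+\gamma_7\,q^2+\gamma_8\,\Str P^2+\gamma_H\,e_1~,
\label{G2}\\
\Gamma_3 &= g_3\left[\frac{12-N_f^2}{3N_f}\Str S^3
-\frac{N_f^2+4}{N_f^2}\,s_0\,\Str S^2+\frac{4}{3N_f^3}\,s_0^3\right]
+\cO(\epsilon^8) ~.
\label{G3}
\end{align}
By parity the forms (\ref{G2}) hold to all orders. The value of $\gamma_H$ will
not be needed, and up to $\cO(\epsilon^6)$
\beq
\sigma^2=\frac{N_f^2+2}{N_f^2}\,g_2+32L_6\epsilon^4~,~~~~
\gamma_7=16L_7\epsilon^4~,~~~~
\gamma_8=\frac{N_f^2-4}{2N_f}\,g_2+16L_8\epsilon^4 ~.
\label{coef}
\eeq
These equal $-8\Upsilon_6$, $-4\Upsilon_7$ and $-4\Upsilon_8$ of
ref.~\cite{LHW}, as they should.

\section{Which Random Matrix Theory?}

The number of invariants in $\Gamma$ grows quickly with the order, and the graded
integrals are difficult even at $\Gamma=0$. Fortunately none of them has to be
computed.

\subsection{Schwinger-Dyson equations for the zero mode}

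Write $f\simeq g$ if $f$ and $g$ have the same integral with the weight
$dU(\Sdet U)^\nu e^{s_0}$, for all $k$ and $M$. Such relations are familiar at low
degree for ordinary unitary groups \cite{Hansen,DDHJ}. They are the
zero-dimensional form of removing operators by the equations of motion
\cite{SF}. We need them at all degrees.

Let $Y$ be a linear combination of words, and consider the variation
$\delta U=UY$. It acts on invariants as the derivation $\nabla_Y$ given by
$\nabla_YA=AY$ and $\nabla_YB=-YB$. In particular,
\beq
\nabla_Ys_0 ~=~ \Str(PY)~,~~~~~~\nabla_Y\ln\Sdet U ~=~ \Str Y ~.
\eeq
The divergence of $UY$ in flat coordinates has two parts. The explicit factor $U$
gives $N_f\Str Y$, which cancels against the variation of $(\Sdet U)^{-N_f}$ in
the measure. The letters of a word $Y$ give
\beq
{\rm div}\,Y ~=~ \sum_{Y=Y_1AY_2}\Str(Y_1A)\,\Str Y_2
~-\sum_{Y=Y_1BY_2}\Str Y_1\,\Str(BY_2) ~,
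\eeq
where the sums run over the occurrences of $A$ and $B$.

A partial integration produces no boundary terms. The unitary group has no
boundary. After expansion in the Grassmann variables, the dependence on $U_b$ is
through powers of $U_b$ and $U_b^{-1}$, multiplied by
$\exp[-\frac12{\rm Tr}\,y(U_b+U_b^{-1})]$. This factor vanishes faster than any
power, both at infinity and on the boundary of the positive cone. Hence, for any
invariant $f$,
\beq
f\,\Str(PY) ~\simeq~ -\nu f\,\Str Y - f\,{\rm div}\,Y - \nabla_Yf ~.
\label{SD}
\eeq

The right hand side has {\em lower degree} than the left. Moreover,
\beq
\Str(Y_1AY_2)-\Str(Y_1BY_2) ~=~ 2\,\Str(PY_2Y_1) ~.
\eeq
In any product of supertraces we may therefore replace any letter $A$ by $B$, or
$B$ by $A$, at the price of terms of lower degree. In this way the supertrace of a
word of length $2j$ becomes $e_j$, and that of a word of length $2j+1$ becomes
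$s_j$. Let $\hat f$ be the result of this substitution. Then $f\simeq\hat f$ plus
an invariant of lower degree, to which we apply the same step. By induction every
invariant is equivalent to a polynomial in the $e_j$ and $s_j$. The coefficients
produced along the way are polynomials in $N_f$ and $\nu$, and they do not depend
on $k$.

Applying this to each order of $e^\Gamma$ gives
\beq
e^\Gamma ~\simeq~ \Phi(e_1,e_2,\ldots;s_0,s_1,\ldots) ~,
\label{Phi}
\eeq
with one and the same $\Phi$ for all $k$. The part of $e^\Gamma$ of degree $l$ is
$\cO(\epsilon^{2l})$ by (\ref{order}), the reduction never raises the degree, and
$f\to\hat f$ respects products. The part of $\Phi$ of degree $l$ thus obeys
\beq
\Phi_l ~=~ \left[\exp\hat\Gamma^{\rm lead}\right]_l+\cO(\epsilon^{2l+2})
~=~\cO(\epsilon^{2l}) ~.
\label{Philead}
\eeq
In particular, $\Phi$ is a polynomial at each order, and $s_j$ does not appear
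before order $\epsilon^{4j+2}$.

\subsection{A Master Formula to all orders}

The invariants that remain are those generated by a change of the masses. Let us
introduce the odd functions
\beq
\phi_t(z) = z+\sum_{j\geq0}t_jz^{2j+1}~,~~~~~~
\psi_t(\zeta) = -i\phi_t(i\zeta) = \zeta+\sum_{j\geq0}(-1)^jt_j\zeta^{2j+1} ~.
\eeq
By (\ref{inv}), the replacement $M\to\phi_t(M)$ turns $s_0$ into
$s_0+\sum_jt_js_j$. The $e_j$ do not depend on $U$, and so
\beq
Z_\nu(M) ~=~ \Phi\big(e(M);\partial_t\big)\,Z_\nu^0\big(\phi_t(M)\big)
\Big|_{t=0} ~.
\label{Zmaster}
\eeq

To get the spectrum we form the resolvent
$\partial_{x_1}\cdots\partial_{x_k}Z_\nu(M)|_{x=y}$ and extend it to
${\rm Re}\,y_i<0$ as an odd function of each $y_i$. Its discontinuity in all
variables at $y_i=i\zeta_i$ is
$(2\pi)^kZ_\nu(\mu)\langle\prod_i\sum_n\delta(\zeta_i-\zeta_n)\rangle$. The
valence masses also occur in $\Phi$, through
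\beq
e_j(M) ~=~ \sum_f\mu_f^{2j}+\sum_i\left(x_i^{2j}-y_i^{2j}\right) .
\eeq
Suppose that $\partial_{x_i}$ acts there. It produces an odd polynomial in $y_i$.
The factor $Z_\nu^0(\phi_t(M))$ is then needed only at $x_i=y_i$, where by
(\ref{LO}) it is independent of $y_i$. Such a term has no discontinuity in $y_i$.
Hence all $k$ derivatives must act on $Z^0_\nu$, and the $e_j$ take their sea
quark values $e_j(\mu)=\sum_f\mu_f^{2j}$.

What is left is the leading-order resolvent at the arguments $\phi_t(y_i)$ and
$\phi_t(\mu_f)$, times $\prod_i\phi_t'(y_i)$. Each derivative with respect to $t$
at $t=0$ is a differential operator with polynomial coefficients. It commutes with
taking boundary values in the sense of distributions, and on the imaginary axis
$\phi_t$ becomes $\psi_t$. The terms with coinciding eigenvalues keep their form,
because
$\psi_t'(\zeta_2)\delta(\psi_t(\zeta_1)-\psi_t(\zeta_2))=\delta(\zeta_1-\zeta_2)$,
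and they can be removed by induction in $k$. We arrive at the Master Formula
\beq
\rho_k(\zeta;\mu) ~=~
\frac{\Phi\big(e(\mu);\partial_t\big)\left[Z^0_\nu\big(\phi_t(\mu)\big)\,
\rho_k^0\big(\psi_t(\zeta);\phi_t(\mu)\big)\prod_{i=1}^k\psi_t'(\zeta_i)
\right]_{t=0}}
{\Phi\big(e(\mu);\partial_t\big)\left[Z^0_\nu\big(\phi_t(\mu)\big)\right]_{t=0}}~,
\label{master}
\eeq
valid for all $k$ and to all orders in $\epsilon$.

In the field theory, individual eigenvalue distributions are defined through the
correlation functions \cite{AD}. For $\zeta_1\leq\ldots\leq\zeta_k$,
\beq
\omega_k(\zeta_1,\ldots,\zeta_k) = \sum_{n\geq0}\frac{(-1)^n}{n!}
\int_0^{\zeta_k}\!d\eta_1\cdots d\eta_n~
\rho_{k+n}(\zeta_1,\ldots,\zeta_k,\eta_1,\ldots,\eta_n) ~.
\eeq
We insert (\ref{master}) and change variables to $\psi_t(\eta_i)$. Each
$\rho^0_m$ is a product of polynomial weights and an $m\times m$ determinant of an
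analytic kernel \cite{DN}. Hadamard's inequality bounds it by $C^mm^{m/2}$, so the
series converges uniformly for small complex $t$ and can be differentiated term by
term. Thus {\em eq.~(\ref{master}) holds also with $\omega_k$ and $\omega_k^0$ in
place of $\rho_k$ and $\rho_k^0$}.

\subsection{Matching with an ensemble of positive weight}

Equation (\ref{master}) looks like an average over a random function $\phi_t$, with
$\Phi(e;s)/\Phi(e;0)$ as the generating function of the moments of $t$. It is not
obvious that these are the moments of a probability distribution, since the
partially quenched theory is not unitary. We now show that to any finite order
they are.

Fix an integer $R\geq2$ and keep $t_0,\ldots,t_R$. Set
$t_j=\epsilon^{4j+2}\tau_j$ and $u_j=\epsilon^{4j+2}s_j$, and consider the joint
cumulants of the $\tau_j$ up to order $R$. They are the Taylor coefficients of
$\ln\Phi$ in $u$, and we truncate each of them after order $\epsilon^{2R}$. By
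(\ref{Philead}) they are given by $\hat\Gamma^{\rm lead}$ at $e_j=0$, up to a
remainder $\cO(\epsilon^2)$. According to (\ref{loop}), the momentum $p$
contributes terms linear in $u$, which only shift the mean, and
\beq
\frac12\sum_{i,j}\frac{(2i+2j+1)!}{(2i+1)!\,(2j+1)!}\,b_p^{2i+2j+2}u_iu_j
~-~\frac12\ln\Big[1-\frac{1}{N_f}\sum_j(2b_p)^{2j+1}u_j\Big] ~,
\label{mode}
\eeq
where $b_p=1/(L^2p^2)$. The quadratic form is positive definite, because
\beq
(2i+2j+1)! ~=~ \int_0^\infty\frac{dz}{z}\,e^{-z}\,z^{2i+1}z^{2j+1}
\eeq
is a Gram matrix. The logarithm generates the cumulants of a $\chi^2$ variable with
one degree of freedom, multiplied by a fixed vector. Each pion mode therefore
contributes the cumulants of a probability distribution that has a density.

The sum over $p$ converges absolutely for all cumulants of order two and higher,
with one exception. This is the variance of $\tau_0$. Its renormalized value is
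$\sigma^2/\epsilon^4$, which by (\ref{coef}) tends to $+\infty$ like $\ln L$,
whatever the value of $L_6$.

To deal with the remainder, let ${\cal C}$ be the set of vectors of cumulants up to
order $R$ that belong to probability distributions. We use three of its properties.
\begin{itemize}
\item ${\cal C}$ is closed under addition, since cumulants of independent variables
add. The means can be changed freely.
\item Each point of ${\cal C}$ belongs to a distribution with finite support. This
is Tchakaloff's theorem, by which finitely many moments of any measure are
reproduced by a positive quadrature rule \cite{BT}.
\item A distribution with a density gives an interior point. Otherwise its moments
would lie on a supporting hyperplane of the convex set of moment vectors, and some
non-negative polynomial, not identically zero, would have zero average. A small
neighborhood of an interior moment vector lies in a simplex of moment vectors, so it
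can be realized on one fixed finite support.
\end{itemize}
Now pick one momentum $p_0$, and such a neighborhood of radius $\delta$ around its
cumulants. Choose a cut-off on $L|p|$, above $L|p_0|$, such that the modes beyond it
contribute less than $\delta/2$ to the convergent cumulants. For small $\epsilon$ the
remainder is also less than $\delta/2$. The mode $p_0$, this tail and the remainder
then add up to a point of ${\cal C}$. Each of the finitely many other modes below the
cut-off gives a point of ${\cal C}$ as well. All that is left is a shift of the means
and a variance of $\tau_0$ equal to $\sigma^2/\epsilon^4$ minus a constant. For small
$\epsilon$ this is positive, and a rescaled Gauss-Hermite rule supplies it.

We have thus found finitely many points $t^{(\alpha)}$, with
$t^{(\alpha)}_j=\cO(\epsilon^{4j+2})$, and probabilities $w_\alpha>0$ that have the
required moments up to order $R$. For smooth $f$, Taylor's theorem gives
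\beq
\frac{\Phi(e;\partial_t)f(t)|_{t=0}}{\Phi(e;0)} ~=~
\sum_\alpha w_\alpha f(t^{(\alpha)})+\cO(\epsilon^{2R+2}) ~.
\label{quad}
\eeq
Let $\phi_\alpha$ and $\psi_\alpha$ be the corresponding polynomials. For small
$\epsilon$, $\psi_\alpha$ is increasing on $[0,1/\epsilon]$, and we continue it
linearly beyond that point. With $W$ a complex $N\times(N+|\nu|)$ matrix, consider
\beq
{\cal Z} ~=~ \sum_\alpha w_\alpha\int dW~e^{-{\rm Tr}\,W^\dagger W/4N}
\prod_{f=1}^{N_f}\det\begin{pmatrix}\phi_\alpha(\mu_f)&iW\\
iW^\dagger&\phi_\alpha(\mu_f)\end{pmatrix} .
\label{ensemble}
\eeq
The Dirac matrix of this ensemble is defined by replacing each singular value $z_n$
of $W$ by
\beq
\zeta_n ~=~ \psi_\alpha^{-1}(z_n) ~.
\label{map}
\eeq
As $N\to\infty$ the label $\alpha$ has relative weight
$w_\alpha Z^0_\nu(\phi_\alpha(\mu))$, and at given $\alpha$ the $z_n$ have the
correlation functions $\rho^0_k(z;\phi_\alpha(\mu))$. Comparison with (\ref{master})
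and (\ref{quad}) completes the proof of our main result.

{\em For every $R$ and all sufficiently large volumes, the ensemble (\ref{ensemble})
has positive weight, and its $N\to\infty$ limit reproduces every $\rho_k$ and every
$\omega_k$ of chiral perturbation theory up to $\cO(\epsilon^{2R+2})$.} The weights
and the functions $\phi_\alpha$ may depend on $\nu$ and the sea quark masses, but
they are the same for all spectral observables.

\subsection{The Dirac spectrum at order $\epsilon^4$}

Let us make this explicit. We first absorb $\Gamma_1$ by using $\Sigma_{\rm eff}$ in
the rescaling of the masses. This changes the other coefficients by a relative
$\cO(\epsilon^2)$ and leaves $e^\Gamma=1+\Gamma_2+\Gamma_3+\cO(\epsilon^8)$. With
$(f,Y)=(1,1)$, $(q,1)$ and $(1,P)$, eq.~(\ref{SD}) gives
\beq
q\simeq-N_f\nu~,~~~~~q^2\simeq N_f^2\nu^2-s_0~,~~~~~
\Str P^2\simeq N_f(\nu^2-s_0) ~.
\label{SD2}
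\eeq
Terms without any $s_j$ cancel in (\ref{master}) at this order. Two of the three
non-universal terms of ref.~\cite{LHW} therefore only shift the condensate, to
$\Sigma_*=\Sigma_{\rm eff}(1-\gamma_7-N_f\gamma_8)$. Taking the two-loop value of
$\Sigma_{\rm eff}$ from eq.~(2.23) of that reference, we have
\begin{align}
\frac{\Sigma_*}{\Sigma} = 1&-\frac{N_f^2-1}{N_f}\,g_1
-\frac{N_f^2-1}{2N_f^2}\,g_1^2+\frac{N_f^2+2}{2}\,g_2 \nonumber\\
&+8\epsilon^4\left[(N_f^2-1)\Big(L_4+\frac{L_5}{N_f}\Big)-2L_7-2N_fL_8\right]
+\cO(\epsilon^6) ~.
\end{align}
{}From here on $\mu_f=m_f\Sigma_*V$ and $\zeta=\lambda\Sigma_*V$. Then
$\Phi\propto1+\frac12\sigma^2s_0^2+\cO(\epsilon^6)$. This says that $\phi_t(z)=az$,
where $a$ has mean one and variance
\beq
\sigma^2 ~=~ \frac{1}{F^4V}\left[\frac{N_f^2+2}{N_f^2}
\left(\beta_2+\frac{\ln(\Lambda L)}{8\pi^2}\right)+32L_6(\Lambda)\right] .
\label{sigma}
\eeq
At this order {\em the Dirac spectrum is that of chiral Random Matrix Theory with a
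fluctuating condensate}. Ensembles with a random scale have been studied as models
with heavy tails \cite{AV}, and a squared trace has been traded for a fluctuating
mass in Wilson chiral perturbation theory \cite{ADSV}. Here the fluctuation comes
from the continuum theory, with a calculable size.

Let $\rho$ stand for any of the $\rho_k$ or $\omega_k$, and define
\beq
\Theta ~=~ k+\sum_{i=1}^k\zeta_i\frac{\partial}{\partial\zeta_i}
+\sum_f\mu_f\frac{\partial}{\partial\mu_f}~,~~~~~~
\bar s ~=~ \sum_f\mu_f\frac{\partial}{\partial\mu_f}\ln Z^0_\nu(\mu) ~.
\eeq
The bracket in the numerator of (\ref{master}) is $a^\Theta(Z^0_\nu\rho^0)$, and its
second derivative at $a=1$ is $\Theta(\Theta-1)(Z^0_\nu\rho^0)$. The terms in which
only $Z^0_\nu$ is differentiated cancel against the denominator, so that
\beq
\rho ~=~ \rho^0+\frac{\sigma^2}{2}\left[\Theta^2+(2\bar s-1)\,\Theta\right]\rho^0
+\cO(\epsilon^6) ~.
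\label{nnlo}
\eeq
This formula does not need $\sigma^2$ to be positive. Its structure can be compared
with the results for disordered systems. For the density without sea quarks the
operator is $\zeta^2\partial_\zeta^2+2\zeta\partial_\zeta$, as in eq.~(38) of
ref.~\cite{Takahashi}.\footnote{The two-level function of ref.~\cite{Takahashi} is
written as the square of a modified kernel. Equation (\ref{nnlo}) is not of that
form.} Applied to the bulk two-level function $1-\sin^2x/x^2$ it gives the correction
$2\sigma^2\sin^2x$, which is the form found by Kravtsov and Mirlin \cite{KM}.

The simulation analyzed in ref.~\cite{LBHW} has two degenerate flavors and $\nu=0$.
There $Z^0(\mu)=I_0(\mu)^2-I_1(\mu)^2$, and the leading-order probability of finding
no eigenvalue below $\zeta$ is $e^{-\zeta^2/4}Z^0(r)/Z^0(\mu)$, with
$r=\sqrt{\mu^2+\zeta^2}$ \cite{NDW}. We average $e^{-a^2\zeta^2/4}Z^0(ar)$ and
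$Z^0(a\mu)$ over $a$ and divide. Up to $\cO(\epsilon^6)$ the gap probability is
\beq
E_0(\zeta) = e^{-\zeta^2/4}\frac{Z^0(r)}{Z^0(\mu)}
\left\{1+\frac{\sigma^2}{2}\left[\frac{\zeta^4}{4}-\frac{\zeta^2}{2}
-\zeta^2h_1(r)+h_2(r)-h_2(\mu)\right]\right\} ,
\label{gap}
\eeq
where $h_n(r)=r^n\partial_r^nZ^0(r)/Z^0(r)$, that is,
\beq
h_1(r)=\frac{2I_1(r)^2}{I_0(r)^2-I_1(r)^2}~,~~~~~~
h_2(r)=\frac{4rI_0(r)I_1(r)-6I_1(r)^2}{I_0(r)^2-I_1(r)^2} ~.
\eeq
The distribution of the smallest eigenvalue is $-E_0'(\zeta)$. As a check,
$h_1=r^2/2+\cO(r^6)$ and $h_2=r^2/2+r^4/4+\cO(r^6)$. At $\mu=0$ the square bracket
thus starts at $\zeta^6$, as the repulsion from two massless quarks demands.

In the massless limit the weight $Z_\nu^0(a\mu)$ is proportional to $a^{N_f|\nu|}$,
which does not change the variance of $a$ at this order. The $z_n$ are then
independent of $a$, and $\zeta_n=z_n/a$. For any two of the ordered eigenvalues,
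including $j=n$,
\beq
{\rm Cov}(\ln\lambda_j,\ln\lambda_n) ~=~ {\rm Cov}^0(\ln z_j,\ln z_n)+\sigma^2
+\cO(\epsilon^6) ~.
\label{cov}
\eeq
The left hand side is insensitive to the normalization of the eigenvalues. No choice
of $\Sigma$ in the standard ensemble can imitate the last term. Given $F$,
eqs.~(\ref{cov}) and (\ref{sigma}) determine $L_6$ without any renormalization
constant. For $N_f=2$ this is the $L_6$ of the graded theory.

\subsection{Beyond a fluctuating condensate}

At order $\epsilon^6$ we must reduce (\ref{G3}). Since $AB=S^2-P^2+[P,S]$, we have
$\Str S^3=s_1+\Str(P^2S)$. We use (\ref{SD}) and (\ref{SD2}) with $(f,Y)=(s_0,1)$,
$(1,S)$, $(s_0,P)$ and $(1,\frac14(A^2-B^2))$. In the last case $\Str Y=\Str(PS)$ and
${\rm div}\,Y=\frac12(s_0^2+q^2)+\frac12N_f(e_1+2\,\Str P^2)$. This gives in turn
\begin{align}
s_0\,q &\simeq N_f\nu(1-s_0)~,~~~~~~~~
\Str(PS)\simeq\nu(N_f^2-s_0)~, \nonumber\\
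s_0\,\Str P^2 &\simeq N_f\left[(\nu^2+1)s_0-s_0^2-2\nu^2\right] , \nonumber\\
\Str(P^2S) &\simeq \Big(\nu^2+N_f^2+\frac12\Big)s_0-\frac12s_0^2
-\frac{N_f}{2}e_1-\frac52N_f^2\nu^2 ~.
\end{align}
Multiples of $s_0$ and $s_0^2$ that depend on neither $\nu$ nor the masses go into
$\Sigma_*$ and $\sigma^2$, along with the higher loops in $\Gamma_1$ and $\Gamma_2$.
What remains is
\beq
\Phi\propto1+\frac{\sigma^2}{2}s_0^2+g_3\left[\frac{12-N_f^2}{3N_f}\,s_1
+\frac{4}{3N_f^3}\,s_0^3
-\left(\frac{N_f^2+4}{N_f^2}\,e_1+\frac{4N_f}{3}\,\nu^2\right)s_0\right]
+\cO(\epsilon^8) .
\label{n3lo}
\eeq
We have not computed the $\epsilon^6$ corrections to $\Sigma_*$ and $\sigma^2$. These
two numbers are common to all masses and all $\nu$ in a given volume, and everything
else in (\ref{n3lo}) is fixed by $F$ and the geometry. On a symmetric torus, Jacobi's
four-square formula gives $\sum_{n\neq0}|n|^{-6}=\frac{15}{2}\zeta_R(2)\zeta_R(3)$,
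with $\zeta_R$ the Riemann function, and so
\beq
g_3 ~=~ \frac{5\,\zeta_R(3)}{256\,\pi^4}\,\frac{1}{(FL)^6} ~.
\eeq

There are three new effects. The mean of $a$ acquires a dependence on
$\sum_f\mu_f^2$ and $\nu^2$. Its distribution acquires a third cumulant
$8g_3/N_f^3$. Finally, $\phi_t$ is no longer linear, since
$t_1=g_3(12-N_f^2)/(3N_f)$. For massless quarks eq.~(\ref{map}) now reads
$\zeta_n=z_n/a+t_1z_n^3+\cO(\epsilon^8)$. The scale drops out of ratios, and in
distribution
\beq
\ln\frac{\lambda_j}{\lambda_n} ~=~ \ln\frac{z_j}{z_n}
+\frac{12-N_f^2}{3N_f}\,g_3\left(z_j^2-z_n^2\right)+\cO(\epsilon^8) ~.
\label{ratio}
\eeq
Eigenvalue ratios in the chiral limit thus follow the standard ensemble through order
$\epsilon^4$. The coefficient in (\ref{ratio}) vanishes for no integer $N_f$, so at
order $\epsilon^6$ a fluctuating scale alone is never enough. The corresponding change
of the smooth level density is $\psi_t'-1=(N_f-12/N_f)g_3\zeta^2$ at $t_0=0$. The same
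term results from expanding the one-loop density of ref.~\cite{DF} for massless sea
quarks.

\section{Conclusions}

The equivalence between chiral Random Matrix Theory and the chiral Lagrangian does not
end at order $\epsilon^2$. To every order, the pions of non-zero momentum and the
higher operators of the Lagrangian act on the microscopic spectrum through one random
odd function, applied to masses and eigenvalues alike. Once the ordinary Feynman
diagrams for $\Gamma$ are known, all spectral distributions follow from the known ones
by algebra and differentiation.

This also answers, through order $\epsilon^4$, the question raised in
ref.~\cite{Damgaard} of which higher couplings can be read off from the smallest
eigenvalues. In a given volume there are two parameters. One is $\sigma^2$, which
measures $L_6$. The other is $\Sigma_*$, which contains a single combination of $L_4$,
$L_5$, $L_7$ and $L_8$. We have not compared with lattice data, and it remains to be
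seen whether eq.~(\ref{gap}) accounts for the deviations observed in
ref.~\cite{LBHW}.

We have considered only the symmetry breaking pattern of QCD, at zero chemical
potential. The reduction (\ref{SD}) uses little more than invariance of the measure,
and we expect it to carry over to real and pseudo-real fermions. An imaginary isospin
potential is a different matter, since it brings in a second matrix that does not
commute with $U$. Finding the analogue of $\phi_t$ for the two-matrix theory would put
the spectral determination of $F$ on the same footing as that of $\Sigma$.

\end{document}
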